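# Tests of Equal Forecast Accuracy for Factor-Augmented Regressions with Loadings of Any Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the limit distributions of the standard out-of-sample tests for nested models when the larger model contains recursively estimated principal components. The loadings may be strong, weak, square-summable or zero. The number of components may be wrong, and $N/T$ may tend to zero, a constant or infinity. The idiosyncratic errors are Gaussian and serially independent, with a general cross-sectional covariance. Each component enters the null limit through one number, the fraction of the sample at which it becomes detectable. The Clark–McCracken limit holds if and only if all these numbers are zero. Otherwise its critical values can over-reject. We prove that in every case the limit of the Clark–West statistic is stochastically smaller than a standard normal. Normal critical values are therefore valid whether or not the factors can be estimated.

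**Keywords:** *Forecast Accuracy, Factor-Augmented Regressions, Weak Loadings, Clark–West Test*

## 1 Introduction

To learn whether a large panel helps to forecast a series, it is common to add its leading principal components (PCs) to a benchmark regression, re-estimate everything at each date, and compare out-of-sample errors (Stock and Watson, 2002). The forecaster knows neither how many factors there are nor how strong they are. Some of the PCs may be accurate factor estimates, others noisy ones, and the rest pure noise. A useful test has to cope with all three.

For observed predictors, Clark and McCracken (2001) and McCracken (2007) found the non-standard limits of the usual statistics. Gonçalves, McCracken and Perron (2017) showed that these limits survive recursive PC estimation if the loadings are strong and $\sqrt T/N\to0$. Margaritella and Stauskas (2024), our starting point, let $\Lambda'\Lambda$ grow like $N^\alpha$ with $\alpha>1/2$, under further rate conditions. They obtain normal critical values from the statistics of Pitarakis (2023, 2025), which detect coefficients of order $T^{-1/4}$ rather than $T^{-1/2}$. Morico and Stauskas (2025) study the same statistics with cross-sectional averages, and Liao, Tong, Wang and Xiu (2026) study in-sample inference with surplus PCs.

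All of these results give conditions under which estimating the factors has no first-order effect. They leave open what happens when it does, as in the regime of Onatski (2012), where PCs are inconsistent.

A second question concerns critical values. Clark and West (2007) recommended comparing the encompassing $t$-statistic with normal quantiles. Their argument rests on simulated quantiles of its limit, and we know of no published proof.

We answer both questions, in three steps.

1. The $j$-th PC has a *detection date* $\tau_j\in[0,1]$. Before date $\tau_jT$, any positive fraction of new data makes it asymptotically orthogonal to its earlier self. Afterwards, successive estimates have an explicit correlation (Theorem 1).
2. The test statistics converge to functionals of Brownian motions started at the dates $\tau_j$, both under the null and under $T^{-1/2}$ alternatives (Theorem 2). This gives a necessary and sufficient condition for the Clark–McCracken limit. With the right number of factors and strength $\alpha>0$, the condition is $TN^{2\alpha-1}\to\infty$.
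3. The Clark–West test is asymptotically valid for all detection dates, and its nominal level is attained (Theorem 3).

The phase transition at a single date is known from Baik, Ben Arous and Péché (2005), Paul (2007), Onatski (2012) and Bai and Yao (2012). Overlaps between eigenvectors of two related matrices are computed by Pacco and Ros (2023) and Attal and Allez (2024) for additive Gaussian models, and by Riabov, Tikhonov and Bouchaud (2025) for the bulk of sample covariance matrices. Decorrelation of edge eigenvectors is shown by Bordenave, Lugosi and Zhivotovskiy (2020), Wang (2023) and Bao et al. (2025). Theorem 1 treats the leading components at two dates, on both sides of the transition, for general spectra and aspect ratios.

Our assumptions do not nest those of the forecasting papers above. We remove their conditions on the strength and number of factors, but we require Gaussian, serially independent idiosyncratic errors. We also take the forecast errors to be conditionally homoskedastic and the benchmark regressors to be uncorrelated with the factors.

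As for notation, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the spectral norm, and $\lambda_i(\cdot)$ the $i$-th largest eigenvalue. The first $t$ rows of a data matrix $X$ form $X_t$, and $a(s)$ is the $s$-th entry of a vector $a$. Vectors and matrices are padded with zeros when dimensions differ. We write $C$ for a generic constant and $\mathcal N$ for a standard normal variable, with distribution function $\Phi$. Limits are taken as $T\to\infty$.

## 2 Econometric Setup & Tests

Consider
$$y_{t+1}=\theta'w_t+T^{-1/2}b'f_t+u_{t+1},\qquad x_t=\Lambda f_t+e_t,$$
where $f_t\in\mathbb R^r$ is unobserved and $x_t\in\mathbb R^N$. In matrix form, $X=F\Lambda'+E$. The null hypothesis is $b=0$.

The forecaster uses $k\ge1$ PCs, where $k$ need not equal $r$. The vector $b$, the numbers $k$ and $r$, and the dimension of $w_t$ are fixed. Everything else, including $N\ge k$ and the non-random matrix $\Lambda$, may change with $T$.

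Let $p_{j,t}\in\mathbb R^t$ be the $j$-th unit eigenvector of $X_tX_t'$, and let $P_t=(p_{1,t},\dots,p_{k,t})$. Fix $\pi\in(0,1)$ and put $t_0=\lfloor\pi T\rfloor$. At each date $t=t_0,\dots,T-1$, the benchmark regresses $y_{s+1}$ on $w_s$ over $s<t$. The larger model adds row $s$ of $P_t$ as a regressor. The resulting forecast errors are $\hat u_{1,t+1}$ and $\hat u_{2,t+1}$.

### 2.1 Tests for Forecast Encompassing and Accuracy

Put $d_t=\hat u_{1,t+1}-\hat u_{2,t+1}$, and let $\hat\sigma_u^2$ be the average of $\hat u_{2,t+1}^2$. The statistics have the form
$$\frac{\sum_t L_t}{\hat\sigma_u^2}\qquad\text{and}\qquad\frac{\sum_tL_t}{\big(\sum_t(L_t-\bar L)^2\big)^{1/2}}.$$
The choice $L_t=\hat u_{1,t+1}d_t$ gives ENC-F and ENC-t. The choice $L_t=\hat u_{1,t+1}^2-\hat u_{2,t+1}^2$ gives MSE-F and MSE-t. ENC-t is the Clark–West statistic, and MSE-t is the Diebold–Mariano statistic.

**A.1 (Forecast Error).** With $\mathcal F_t=\sigma(F,E,w_s,u_s:s\le t)$, we have $\mathbb E(u_{t+1}|\mathcal F_t)=0$, $\mathbb E(u_{t+1}^2|\mathcal F_t)=1$ and $\mathbb E(u_{t+1}^4|\mathcal F_t)\le C$.

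**A.2 (Factors and Predictors).** The vector $z_t=(w_t',f_t')'$ satisfies $\mathbb E|z_t|^4\le C$ and $\max_{t\le T}\|\sum_{s\le t}(z_sz_s'-\Sigma_z)\|=O_p(\sqrt T)$, where $\Sigma_z=\mathrm{diag}(\Sigma_w,I_r)$ is fixed and positive definite.

**A.3 (Idiosyncratics).** The $e_t$ are i.i.d. $N(0,\Sigma_e)$ with $\Sigma_e$ positive definite. They are independent of $\mathcal D=\sigma(F,w,u)$.

The unit variance in A.1 is a normalization. The factors may be serially dependent and non-Gaussian. Block-diagonality of $\Sigma_z$ holds, for example, when the benchmark is a stable autoregression and the factors have mean zero.

### 2.2 Recursively Estimated Factors

Let $\Sigma=\Lambda\Lambda'+\Sigma_e$ have eigenvalues $\sigma_1\ge\dots\ge\sigma_N$ and unit eigenvectors $v_j$. Put $\gamma_j=\Lambda'v_j/\sqrt{\sigma_j}$, so that $|\gamma_j|\le1$.

The statistics do not depend on the signs of the PCs. We fix the signs by writing $p_{j,t}=X_tv/|X_tv|$, where the eigenvector $v$ of $X_t'X_t$ is a measurable function of that matrix and $v'v_j\ge0$.

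**A.4 (Detection Dates).** For each $j\le k$ there is $\tau_j\in[0,1]$ such that, for every $C>0$,
$$\min\{1,h_j(C)\}\to\tau_j,\qquad\text{where}\quad h_j(C)=\sum_{i>j}\frac{\sigma_i^2}{\big(\sqrt T(\sigma_j-\sigma_i)+C\sigma_j\big)^2}.$$

These limits always exist along subsequences. The restriction is that they do not depend on $C$. This can fail only if $\sigma_j$ is tied, up to relative order $T^{-1/2}$, with a bounded number of other eigenvalues. Thus A.4 replaces the usual assumption of distinct eigenvalues, and it puts no lower bound on the loadings.

**Example 1.** Let $N\to\infty$ and $\Sigma_e=I_N$. Suppose that $\Lambda'\Lambda$ has eigenvalues $\mu_1>\dots>\mu_r$ whose consecutive ratios stay away from one. Then $\tau_j=\lim\min\{1,N/(T\mu_j^2)\}$ for $j\le r$, and $\tau_j=1$ for $j>r$. Square-summable loadings with $N\asymp T$ produce every value in $(0,1]$.

**Example 2.** Now let the eigenvalues of $\Sigma_e$ be bounded away from zero and infinity, and let $\mu_j\asymp N^{\alpha_j}$ with $\alpha_j>0$. By interlacing, $\tau_j=\lim\min\{1,\operatorname{tr}\Sigma_e^2/(T\mu_j^2)\}$ for $j\le r$. Hence $\tau_j=0$ exactly when $TN^{2\alpha_j-1}\to\infty$, which always holds if $\alpha_j\ge1/2$.

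Surplus components have $\tau_j=1$ if, for some $\epsilon_T\le1/2$, the number of eigenvalues of $\Sigma_e$ that are at least $(1-\epsilon_T)\|\Sigma_e\|$ is of larger order than $1+T\epsilon_T^2$. This covers AR(1) cross-sectional correlation with $N\asymp T$.

For $\tau\le\kappa$ define
$$\rho_j(\tau,\kappa)=\sqrt{\frac{\tau-\tau_j}{\kappa-\tau_j}}\quad\text{if }\tau>\tau_j,\qquad\rho_j(\tau,\kappa)=0\quad\text{otherwise}.$$

**Theorem 1.** *Assume A.2–A.4. Let $0<\tau<\kappa\le1$, $t=\lfloor\tau T\rfloor$ and $m=\lfloor\kappa T\rfloor$. For $i,j\le k$,*
$$p_{j,t}'p_{i,m}\to_p1\{i=j\}\rho_j(\tau,\kappa),\qquad T^{-1/2}F_t'p_{j,t}=\gamma_j\sqrt{(\tau-\tau_j)_+}+o_p(1).$$
*If $\tau_j<1$, the second relation also holds at $\tau=1$.*

**Proof:** Supplement (Section S.2).

### 2.3 Limit Distributions

Suppose that $c_j=\lim b'\gamma_j$ exists whenever $\tau_j<1$. Under the null, $c_j=0$. Let $W_j,\widetilde W_j$ be standard Brownian motions, independent of each other and of $\mathcal N$. For $\tau>\tau_j$ put $a_j(\tau)=\sqrt{1-\tau_j/\tau}$ and
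$$Y_j(\tau)=W_j(\tau-\tau_j)+c_j(\tau-\tau_j),\qquad Z_j(\tau)=\frac{Y_j(\tau)}{\sqrt{\tau-\tau_j}},\qquad dB_j=a_j\,dY_j+\sqrt{1-a_j^2}\,d\widetilde W_j.$$
With $\ell=\sum_{j\le k}\log\big((\pi\vee\tau_j)/\pi\big)$, define
$$M=\sum_{j=1}^k\int_{\pi\vee\tau_j}^1\frac{Z_j(\tau)}{\sqrt\tau}\,dB_j(\tau)+\sqrt\ell\,\mathcal N,\qquad V=\sum_{j=1}^k\int_{\pi\vee\tau_j}^1\frac{Z_j(\tau)^2}{\tau}\,d\tau+\ell.$$

**Theorem 2.** *Under A.1–A.4,*
$$(\text{ENC-F},\ \text{MSE-F},\ \text{ENC-t},\ \text{MSE-t})\to_d\Big(M,\ 2M-V,\ \frac M{\sqrt V},\ \frac{M-V/2}{\sqrt V}\Big).$$

**Proof:** Supplement (Section S.3).

Under the null with all $\tau_j=0$, we get $M=\sum_j\int_\pi^1\tau^{-1}W_j\,dW_j$ and $V=\sum_j\int_\pi^1\tau^{-2}W_j^2\,d\tau$. This is the Clark–McCracken limit. If all $\tau_j=1$, the four limits are Gaussian. A surplus PC therefore does not behave like an irrelevant observed regressor.

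**Corollary 1.** *Under A.1–A.4 and the null, the joint limit in Theorem 2 is the Clark–McCracken limit for $k$ added regressors if and only if $\tau_1=\dots=\tau_k=0$. The same is true of MSE-F alone.*

**Proof:** Supplement (Section S.4).

### 2.4 Valid Inference

**Theorem 3.** *Under the null, for all $k$, $\pi$, $\tau_1,\dots,\tau_k$ and all real $x$,*
$$\mathbb P(M/\sqrt V\ge x)\le1-\Phi(x).$$
*Hence, under A.1–A.4 and the null, $\limsup\mathbb P(\text{ENC-t}\ge x)\le1-\Phi(x)$, with equality if all $\tau_j=1$. The same bound holds for MSE-t.*

**Proof:** Supplement (Section S.4).

The detection dates can also be estimated, in the spirit of the plug-in formulas of Nadakuditi (2014). With $\hat\lambda_i=\lambda_i(XX')$, let
$$\hat\tau_j=1-\frac{\big(\sum_{i=j+1}^T(\hat\lambda_j-\hat\lambda_i)^{-1}\big)^2}{T\sum_{i=j+1}^T(\hat\lambda_j-\hat\lambda_i)^{-2}}.$$

**Proposition 1.** *Under A.1–A.4, $\hat\tau_j\to_p\tau_j$. For each of the four statistics, critical values taken from the null limit at $(\hat\tau_1,\dots,\hat\tau_k)$ give asymptotically exact size.*

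**Proof:** Supplement (Section S.4).

## 3 Size and Power Summary

Suppose that two PCs are used and neither is detectable. Under the null, MSE-F tends to $N(2\log\pi,-8\log\pi)$. The Clark–McCracken limit is instead $\sqrt{1-\pi}(\chi^2_2-\tilde\chi_2^2)+2\log\pi$, with independent chi-squared variables (Hansen and Timmermann, 2015). Its 95% quantile is $2\sqrt{1-\pi}\log10+2\log\pi$. The nominal 5% test therefore has asymptotic size
$$1-\Phi\left(\log10\cdot\sqrt{\frac{1-\pi}{2\log(1/\pi)}}\right).$$

| $\pi$ | 0.50 | 0.25 | 0.10 | $\to0$ |
|---|---|---|---|---|
| MSE-F, Clark–McCracken critical value | 8.3% | 11.6% | 15.4% | 50% |
| ENC-t, normal critical value | 5% | 5% | 5% | 5% |

Under local alternatives, the mean of the limiting gain in squared error is
$$\mathbb E(2M-V)=\sum_{j=1}^k\Big(c_j^2\int_{\pi\vee\tau_j}^1\Big(1-\frac{\tau_j}\tau\Big)d\tau-\log\frac1\pi\Big).$$
Every PC costs $\log(1/\pi)$, and it brings a benefit only after its detection date.

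If $c_j=0$ for all $j$ with $\tau_j<1$, the limits equal the null limits. Otherwise, multiply $b$ by a constant $K\to\infty$. Then $M/K^2$ and $V/K^2$ tend to the same positive number, so the local power of the Clark–West test tends to one.

## 4 Conclusion

The effect of loading strength on recursive forecast comparisons is described by the detection dates. The classical limit theory is the case in which they all vanish. The Clark–West test is valid whatever their values, and it keeps power against $T^{-1/2}$ alternatives carried by detectable components. Serially dependent or non-Gaussian idiosyncratic errors, and the near-ties excluded by A.4, remain open.

# Mathematical Supplement

## S.1 Notation and Preliminaries

Put $\sigma_{N+1}=0$. For $0\le q\le k$ and $s>\sigma_{q+1}$, let
$$\beta_i=\frac{\sigma_i}{s-\sigma_i},\qquad H(s)=H_q(s)=\sum_{i>q}\beta_i^2,\qquad\psi_t(s)=s\Big(t+\sum_{i>q}\beta_i\Big),\qquad\delta=\frac1{s\sqrt T}.$$
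Then $d\psi_t/ds=t-H(s)$.

Call a sequence $s=s_T$ *$(q,\tau)$-admissible* if $\limsup H(s)/T<\tau$ and $\sqrt T(1-\sigma_{q+1}/s)\to\infty$. In that case, if $K\to\infty$ slowly enough, the points $s_\pm=s(1\pm K/\sqrt T)$ are also admissible and $H$ varies by $o(T)$ on $[s_-,s_+]$.

Since $h_j(C)=H_j(\sigma_j(1+C/\sqrt T))/T$ and $H_j$ is decreasing, A.4 has three consequences.

**(a)** We have $h_j(C)\le C^{-2}+h_{j+1}(C)$, so $\tau_1\le\dots\le\tau_k$.

**(b)** If $\tau_j<1$, then $\sqrt T(1-\sigma_{j+1}/\sigma_j)\to\infty$. Otherwise the term $i=j+1$ would keep $h_j(1)-h_j(2)$ away from zero along a subsequence. Hence $H_j(\sigma_j)/T\to\tau_j$, and $\sigma_j$ is $(j,\tau)$-admissible for every $\tau>\tau_j$.

**(c)** If $q<k$ and $0<y<\tau\le\tau_{q+1}$, the solution $s(y)$ of $H_q(s)=yT$ is $(q,\tau)$-admissible. Indeed, for every $C$, eventually $H_q(\sigma_{q+1}(1+C/\sqrt T))/T\ge h_{q+1}(C)>y$.

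Let $\mathcal O_t$ be the group of orthogonal matrices that act on the first $t$ dates and fix the columns of $F$. By A.3, given $\mathcal D$, $OX$ has the same law as $X$ for $O\in\mathcal O_t$. Call a vector $a(X,\mathcal D)$ *$t$-equivariant* if replacing $X$ by $OX$ turns it into $Oa$. Examples are the columns of $F$, the population scores $\xi_j=Xv_j/\sqrt{\sigma_j}$, the vectors $p_{j,m}$ with $m\ge t$, and their truncations to the first $t$ dates.

## S.2 Theoretical Results I: PCA

In this section $t=\lfloor\tau T\rfloor$ and $s$ is $(q,\tau)$-admissible. We locate the edge of the spectrum through the trace of the resolvent, a device from Batson, Spielman and Srivastava (2012). The finite-rank treatment of outliers follows Benaych-Georges and Nadakuditi (2011).

### S.2.1 One Date

**Lemma 1.** *Let $G^\circ=\sum_{i>q}\sigma_i\eta_i\eta_i'$, with independent $\eta_i\sim N(0,I_t)$. Let $z(s)>\lambda_1(G^\circ)$ solve $\operatorname{tr}(z-G^\circ)^{-1}=1/s$. Then $z(s)=\psi_t(s)+O_p(s\sqrt T)$.*

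**Proof.** Write $R=(z(s)-G^\circ)^{-1}$, $\lambda_1=\lambda_1(G^\circ)$ and $L=s\sqrt t$. For large $T$, all bounds below hold uniformly over $s\in[s_T,\infty)$. We use $H(s)\le t$, $\sigma_i\le s\beta_i$ and $\beta_i\le\sqrt t$.

*Step 1: upper bounds.* For weights $\omega_i\ge0$ and $y>\max\omega_i$,
$$\mathbb P\Big(\Big\|\sum_i\omega_i\eta_i\eta_i'\Big\|>x\Big)\le2\,\mathbb P\Big(y\Big[|g|^2+\sum_i\frac{\omega_i\tilde g_i^2}{y-\omega_i}\Big]>x\Big),\tag{1}$$
where $g\in\mathbb R^t$ and $\tilde g$ are independent standard Gaussian vectors.

To see this, let $\Upsilon$ have columns $\eta_i$, let $\Omega=\mathrm{diag}(\omega_i)$, and let $g_0$ be an independent standard normal. For unit vectors $a,e$, consider
$$a'\Upsilon\Omega^{1/2}e+g_0|\Omega^{1/2}e|\qquad\text{and}\qquad|\Omega^{1/2}e|\,g'a+\tilde g'\Omega^{1/2}e.$$
These processes have equal variances, and the first has the larger covariances. By Slepian's inequality its maximum is stochastically smaller. Restricting to $g_0\ge0$ gives the factor 2. Cauchy–Schwarz with $|\Omega^{1/2}e|^2+|(y-\Omega)^{1/2}e|^2=y$ bounds the second maximum and yields (1).

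Taking $y=2\max\omega_i$ gives
$$\mathbb E\Big\|\sum_i\omega_i\eta_i\eta_i'\Big\|\le4\Big(t\max_i\omega_i+\sum_i\omega_i\Big).\tag{2}$$
Next take $\omega_i=\sigma_i$ and $y=s_-$. The variable on the right of (1) then has mean $\psi_t(s_-)$ and variance at most $4L^2$, while $(\psi_t(s)-\psi_t(s_-))/L\to\infty$. So, for some $K_T\to\infty$,
$$\mathbb P\big(\lambda_1\le\psi_t(s)-K_TL\big)\ge3/4.\tag{3}$$

*Step 2: variance.* Implicit differentiation gives $\nabla_{\eta_i}z=2\sigma_iR^2\eta_i/\operatorname{tr}R^2$. The Gaussian Poincaré inequality and (2) give
$$\operatorname{Var}z\le4\,\mathbb E\Big\|\sum_i\sigma_i^2\eta_i\eta_i'\Big\|\le32L^2.$$

*Step 3: integration by parts.* Let $\chi=\min\{1,((z-\lambda_1)/L-1)_+\}$ and $A_i=\mathbb E\,\chi\eta_i'R\eta_i$. Apply Gaussian integration by parts to the field $\chi R\eta_i$. Since $\operatorname{tr}R=1/s$ identically,
$$(1-\sigma_i/s)A_i=\mathbb E\chi/s+\sigma_i\mathbb E\,\eta_i'(Q_1+Q_2)\eta_i,\tag{4}$$
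where, with $e$ a top unit eigenvector of $G^\circ$,
$$Q_1=\chi\Big(R^2-\frac{2R^4}{\operatorname{tr}R^2}\Big),\qquad Q_2=\frac2L1\{L<z-\lambda_1<2L\}\Big(\frac{R^3}{\operatorname{tr}R^2}-\|R\|ee'\Big).$$
Here $|\eta'Q_1\eta|\le\chi\,\eta'R\eta/L$, and $Q_2$ has trace norm at most $4/L^2$. Also $\sigma_i/L\le(1-\sigma_i/s)/2$. So (4) gives $A_i\le10/(s-\sigma_i)$.

Now use the identity $z/s-t=\sum_i\sigma_i\eta_i'R\eta_i$. Together with (4) and (2), it gives
$$|\mathbb E\chi(z-\psi_t(s))|=s^2\Big|\sum_i\sigma_i\beta_i\mathbb E\,\eta_i'(Q_1+Q_2)\eta_i\Big|\le\frac{10s^2H(s)}L+\frac{4s^2}{L^2}\mathbb E\Big\|\sum_i\sigma_i\beta_i\eta_i\eta_i'\Big\|\le42L.$$
By Step 2, the function $\Delta(s)=(\mathbb Ez(s)-\psi_t(s))/L$ satisfies $|\Delta(s)|\,\mathbb E\chi\le48$.

*Step 4: continuity.* If $\Delta(s)\ge-K_T/2$, then (3) and Chebyshev's inequality give $\mathbb E\chi\ge1/2$, and so $|\Delta(s)|\le96$. The function $\Delta$ is continuous. It vanishes as $s\to\infty$, because $ts\le z(s)\le ts+\lambda_1$. Once $K_T>192$, it therefore cannot leave $[-96,96]$ on $[s_T,\infty)$. ∎

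We now return to the panel. Let $\Xi$ consist of the first $t$ rows of $(\xi_1,\dots,\xi_q)$, and put
$$D=\mathrm{diag}(\sigma_1,\dots,\sigma_q),\qquad G_t=X_tX_t'-\Xi D\Xi',\qquad R_t(s)=(\psi_t(s)-G_t)^{-1}.$$

**Lemma 2.** *With $R=R_t(s)$ and $h=H(s)/T$:*

1. *$R$ is positive definite with probability tending to one, and $\|R\|=o_p(\delta)$.*
2. *$\operatorname{tr}R=1/s+O_p(\delta)$ and $\Xi'R\Xi=I/s+O_p(\delta)$.*
3. *$\operatorname{tr}R^2=\delta^2/(\tau-h)+o_p(\delta^2)$ and $\Xi'R^2\Xi=\delta^2I/(\tau-h)+o_p(\delta^2)$.*
4. *$sF_t'R\xi_j=\gamma_j+o_p(1)$ for $j\le q$.*

*If $\psi_t(s)$ is shifted by $O_p(1/\delta)$, these statements remain true and $R\xi_j$ changes by $o_p(\delta)$.*

**Proof.** *Gaussian factors.* First suppose that the factors are i.i.d. standard Gaussian. Then $G_t$ has the law of $G^\circ$, and $\Xi$ is an independent standard Gaussian matrix. Take $R=(z(s)-G_t)^{-1}$.

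By Lemma 1, $\|R\|\le1/(z(s)-z(s_-))=o_p(\delta)$. The function $z(\cdot)$ is convex, because its inverse is proportional to a harmonic mean. Its derivative $1/(s^2\operatorname{tr}R^2)$ thus lies between its difference quotients over $[s_-,s]$ and $[s,s_+]$. By Lemma 1, both quotients equal $t-H(s)+o_p(T)$. This gives the traces.

The statements on $\Xi$ follow from conditional means and variances, since $\operatorname{tr}R^4\le\|R\|^2\operatorname{tr}R^2$. For part 4, the pair $(F_t-\xi_j\gamma_j',G_t)$ is independent of $\xi_j$. Hence $F_t'R\xi_j=\gamma_j\xi_j'R\xi_j+O_p(\sqrt T\|R\|)$.

*Perturbations.* Let $\Gamma$ be symmetric with $\|\Gamma\|=O_p(1/\delta)$. Then $\|R\Gamma\|=o_p(1)$ and
$$\tilde R=(R^{-1}-\Gamma)^{-1}=(I-R\Gamma)^{-1}R=R+R\Gamma\tilde R.$$
Parts 1–4 therefore pass to $\tilde R$, and $\tilde R\xi_j=R\xi_j+o_p(\delta)$. They also survive changes of norm $O_p(1)$ in $\Xi$ and $F_t$. In particular, we may replace $z(s)$ by $\psi_t(s)+O_p(1/\delta)$.

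*General factors.* The statements are unchanged if $F_t$ and $E_t$ are multiplied on the left by an independent Haar orthogonal matrix. After this rotation, $E_t$ has the same law and is still independent of $F_t$. Put $F^\circ=F_t(F_t'F_t)^{-1/2}\mathcal W^{1/2}$, where $\mathcal W$ is an independent Wishart$(t,I_r)$ matrix. Then $F^\circ$ is standard Gaussian, and $\|F_t-F^\circ\|=O_p(1)$ by A.2.

Passing from $X^\circ=F^\circ\Lambda'+E_t$ to $X_t$ changes $\xi_j$ by $(F_t-F^\circ)\gamma_j=O_p(1)$. Let $\Pi$ project on the span of $v_{q+1},\dots,v_N$, so that $G_t=X_t\Pi X_t'$. We have $\|\Pi\Lambda\|^2\le\sigma_{q+1}$, and the rows of $X^\circ\Pi\Lambda$ have covariance at most $\sigma_{q+1}^2I_r$. So $G_t$ changes by $O_p(\sigma_{q+1}\sqrt T)=O_p(1/\delta)$, and the perturbation argument applies. ∎

### S.2.2 Two Dates

**Lemma 3.** *Let $\kappa>\tau$, $m=\lfloor\kappa T\rfloor$, $R=R_t(s)$ and $\bar R=R_m(s)$. For every $m$-equivariant $x\in\mathbb R^m$,*
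$$x'Rx\le x'\bar Rx+O_p(1/\delta)\big(|Rx|^2+|\bar Rx|^2\big).$$

**Proof.** We use the escape theorem of Gordon (1988). Let $\mathcal K$ be a closed subset of the unit sphere whose Gaussian width $\mathbb E\max_{e\in\mathcal K}g'e$ is at most $\sqrt d-1-y$, where $y>0$. Then a uniformly distributed subspace of codimension $d$ meets $\mathcal K$ with probability at most $3.5e^{-y^2/18}$.

Let $B(X,\mathcal D)$ be a positive definite $m\times m$ matrix that becomes $OBO'$ when $X$ is replaced by $OX$, for $O\in\mathcal O_m$. Let $\mathcal V$ be the span of the first $t$ coordinates. We claim that
$$\min_{e\in\mathcal V,\,|e|=1}e'Be\ge\frac{m-t-O_p(\sqrt T)}{\operatorname{tr}B^{-1}}.\tag{5}$$
By invariance we may replace $\mathcal V$ by $O'\mathcal V$, where $O$ is Haar on $\mathcal O_m$ and independent of $X$ given $\mathcal D$. We construct $O$ so that $O'\mathcal V$ is close to a uniform subspace.

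Let $O_1$ be Haar on the full orthogonal group, and let $U=F_m(F_m'F_m)^{-1/2}$. For both $U$ and $O_1U$, the Gram matrices of the two blocks of rows are $(t/m)I+O_p(T^{-1/2})$ and $(1-t/m)I+O_p(T^{-1/2})$. Polar decomposition gives a block-diagonal orthogonal $S$ with $\|SO_1U-U\|=O_p(T^{-1/2})$. A product $Q$ of $r$ plane rotations then gives $QSO_1U=U$ with $\|Q-I\|=O_p(T^{-1/2})$.

Both $S$ and $Q$ depend on $O_1$ only through $O_1U$. So $O=QSO_1$ lies in $\mathcal O_m$ and has a right-invariant law, which must be Haar. Every unit vector of $O'\mathcal V$ is within $\|Q-I\|$ of a unit vector of the uniform subspace $O_1'\mathcal V$.

Put $d=m-t$. The set of unit vectors with $e'Be\le(\sqrt d-2C)^2/\operatorname{tr}B^{-1}$ has width at most $\sqrt d-2C$, since $g'e\le|B^{-1/2}g||B^{1/2}e|$. Its $C/\sqrt m$-neighbourhood in the sphere has width at most $\sqrt d-C$. Applying Gordon's theorem to this neighbourhood and taking $C$ large proves (5).

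Now let $\nu=x'\bar Rx+|\bar Rx|^2/\delta$ and $B=\bar R^{-1}-xx'/\nu$. (Set $B=I$ if $x=0$ or if $\bar R$ is not positive definite.) By the Sherman–Morrison formula, $B$ is positive definite and $\operatorname{tr}B^{-1}=\operatorname{tr}\bar R+\delta=1/s+O_p(\delta)$.

Since $\psi_m(s)-s(m-t)=\psi_t(s)$, (5) shows that $xx'/\nu\preceq R^{-1}+\Delta I$ on $\mathcal V$, for some $0\le\Delta=O_p(1/\delta)$. Therefore
$$\nu\ge x'(R^{-1}+\Delta I)^{-1}x\ge x'Rx-\Delta|Rx|^2.\qquad∎$$

### S.2.3 Proof of Theorem 1

Write $p=p_{j,t}$ and $\lambda=\lambda_j(X_tX_t')$. Let $a\in\mathbb R^m$ be any $m$-equivariant unit vector.

**Case $\tau>\tau_j$.** Take $q=j$, $s=\sigma_j$ and $R=R_t(s)$.

For $z>\lambda_1(G_t)$, Schur complements show that the number of eigenvalues of $X_tX_t'$ above $z$ equals the number of positive eigenvalues of $\Xi'(z-G_t)^{-1}\Xi-D^{-1}$. At $z=\psi_t(s_\pm)$ this matrix is $\mathrm{diag}(1/s_\pm-1/\sigma_i)+O_p(\delta)$. By (a) and (b), with probability tending to one the count is $j-1$ at $s_+$ and $j$ at $s_-$. As $K$ may diverge arbitrarily slowly,
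$$\lambda=\psi_t(\sigma_j)+O_p(1/\delta).\tag{6}$$

So Lemma 2 applies to $\tilde R=(\lambda-G_t)^{-1}$. With $\alpha=D\Xi'p$, the eigenvalue equation gives $p=\tilde R\Xi\alpha$ and $(\Xi'\tilde R\Xi-D^{-1})\alpha=0$. The first $j-1$ diagonal entries of this matrix are of larger order than $\delta$, and all its other entries are $O_p(\delta)$. Hence $\alpha_i=o_p(\alpha_j)$ for $i<j$. Our sign convention gives $\alpha_j\ge0$, so
$$p=R\xi_j/|R\xi_j|+o_p(1).\tag{7}$$
Parts 3 and 4 of Lemma 2 now give the formula for $F_t'p$. So far $\tau=1$ is allowed.

Apply Lemma 3 to $x=\xi_j\pm Ka$, where $K\to\infty$ so slowly that $K(\|R\|+\|\bar R\|)=o_p(\delta)$. Its error term is then $O_p(\delta)$. Also $\xi_j'(R-\bar R)\xi_j=O_p(\delta)$ by Lemma 2, and $K^2a'(R-\bar R)a=o_p(K\delta)$. Using both signs, we get $a'(R-\bar R)\xi_j=o_p(\delta)$.

Since $|\bar R\xi_j|/|R\xi_j|\to_p\rho_j(\tau,\kappa)$, (7) at both dates gives
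$$a'p_{j,t}=\rho_j(\tau,\kappa)\,a'p_{j,m}+o_p(1).$$
It remains to take $a=p_{i,m}$.

**Case $\tau\le\tau_j$.** Let $q=\#\{i\le k:\tau_i<\tau\}$, so that $q<j$. Put $\tau_0=0$ and fix $0<\eta<(\tau-\tau_q)/10$. By (c), the points $s_1=s(\tau-\eta)<s_2=s(\tau-5\eta)$ are admissible. Put
$$z_l=\psi_t(s_l),\qquad L=z_2-z_1\le5\eta T(s_2-s_1),\qquad R=R_t(s_2),\qquad\bar R=R_m(s_2).$$
The following statements hold with probability tending to one.

Lemma 2 at $s_1$, applied at both dates, gives
$$\|R\|\le\frac1L,\qquad\|\bar R\|\le\frac1{\psi_m(s_2)-\psi_m(s_1)}\le\frac1{(m-t)(s_2-s_1)}.\tag{8}$$

We next locate $\lambda$. By Lemma 2, $\operatorname{tr}R_t(s_1)^2/\operatorname{tr}R^2\ge5+o_p(1)$, and the $k$ largest terms of each trace are negligible. If $\lambda_k(G_t)\le z_1-L$, the ratio of each remaining pair of terms would be at most 4, a contradiction. Interlacing gives $\lambda_k(G_t)\le\lambda\le\lambda_1(G_t)$. Hence $0\le z_2-\lambda\le2L$.

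With $\alpha=D\Xi'p$, the eigenvalue equation now reads
$$p=(z_2-\lambda)Rp+R\Xi\alpha,\qquad(\Xi'R\Xi-D^{-1})\alpha=-(z_2-\lambda)\Xi'Rp.$$
If $q=0$, the term $R\Xi\alpha$ is absent. Otherwise $H(s_2)-H(\sigma_q)=(\tau-5\eta-\tau_q+o(1))T$, so $1/s_2-1/\sigma_q$ is of larger order than $1/(s_2\sqrt T)$. Lemma 2 then gives
$$|R\Xi\alpha|\le\frac{(2+o_p(1))L\|R\Xi\|^2}{1/s_2-1/\sigma_q}\le(2+o_p(1))\frac{1/s_1-1/s_2}{1/s_2-1/\sigma_q}\le\frac{16\eta}{\tau-\tau_q}+o_p(1).$$
The last step uses that $H$ is convex and increasing as a function of $1/s$.

Since $|Ra|^2\le\|R\|\,a'Ra$, Lemma 3 gives $a'Ra\le(1+o_p(1))\|\bar R\|$. By (8),
$$(z_2-\lambda)|a'Rp|\le2L\sqrt{a'Ra\,\|R\|}\le2\sqrt{\frac{5\eta}{\kappa-\tau}}+o_p(1).$$
As $\eta$ is arbitrary, $a'p\to_p0$. Taking for $a$ the vectors $p_{i,m}$ and the normalized columns of $F_m$ completes the proof. ∎

## S.3 Theoretical Results II: The Test Statistics

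We prove Theorem 2. We may condition on the event that $tI/2\preceq F_t'F_t\preceq2tI$ for all $t\ge t_0$. Its probability tends to one, and conditioning on it preserves A.1–A.3.

**Step 0: consequences of invariance.** Let $\mathcal I_t$ be the $\sigma$-field of $\mathcal O_t$-invariant functions of $(X,\mathcal D)$. Split a $t$-equivariant $a\in\mathbb R^t$ as $a^F+a^\perp$, where $a^F$ is its projection on the columns of $F_t$. Then $a^F$ is $\mathcal I_t$-measurable, and $|a^F(s)|\le C|f_s||a|/\sqrt T$. Given $\mathcal I_t$, any finite family of vectors $a^\perp$ is rotated by a common Haar matrix of dimension $t-r$.

Let $|a|\le C$ and $s\le t$, and let $e$ be a $\mathcal D$-measurable unit vector. The moments of the uniform law on a sphere give
$$\mathbb E\,a(s)^4\le CT^{-2},\qquad\mathbb E\,a(s)^2\le CT^{-1}(\mathbb E|a|^4)^{1/2},\qquad\mathbb E(e'a^\perp)^4\le CT^{-2}.\tag{9}$$
For bounded $m$-equivariant $a,\tilde a\in\mathbb R^m$ and $t\le m$,
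$$\sum_{s\le t}a(s)\tilde a(s)=\frac tm\,a'\tilde a+o_p(1).\tag{10}$$
Indeed, by polarization we may take $a=\tilde a$. The term in $a^F$ is handled by A.2, the cross term by (9), and the term in $a^\perp$ by the uniform law.

Put $\varepsilon_{s+1}=u_{s+1}+b'f_s/\sqrt T$. For an $(X,F)$-measurable vector $a$, Burkholder's inequality gives
$$\mathbb E\Big[\Big(\sum_sa(s)\varepsilon_{s+1}\Big)^4\Bigm|X,F\Big]\le C|a|^4.\tag{11}$$
Define vectors $g_t,\zeta_t\in\mathbb R^k$ by $g_{j,t}=p_{j,t}(t)$ and $\zeta_{j,t}=\sum_{s<t}p_{j,t}(s)\varepsilon_{s+1}$. Let $d_t^\circ=g_t'\zeta_t$. By (9) and (11), $\mathbb E(d_t^\circ)^4\le CT^{-2}$.

**Step 1: removing the benchmark regressors.** Let $\mathbf W$ have rows $w_s'$ for $s<t$. Put
$$\Gamma_t=(\mathbf W'\mathbf W)^{-1/2}\mathbf W'P_t,\qquad\omega_t=(\mathbf W'\mathbf W)^{-1/2}w_t,\qquad\nu_t=(\mathbf W'\mathbf W)^{-1/2}\sum_{s<t}w_s\varepsilon_{s+1}.$$
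The Frisch–Waugh–Lovell theorem gives
$$d_t=(g_t-\Gamma_t'\omega_t)'(I-g_tg_t'-\Gamma_t'\Gamma_t)^{-1}(\zeta_t-\Gamma_t'\nu_t).$$
By A.2, (9) and a union bound, $\max_t(|g_t|+\|\Gamma_t\|)\to_p0$. By Doob's inequality, $\max_t|\nu_t|=O_p(1)$. So, uniformly in $t$,
$$|d_t-d_t^\circ|\le o_p(1)\big(|g_t|+|w_t|/\sqrt T\big)(1+|\zeta_t|).$$
Hence $\sum_t(d_t-d_t^\circ)^2\to_p0$.

Write $\hat u_{1,t+1}=\varepsilon_{t+1}-w_t'\vartheta_t/\sqrt T$, where $\vartheta_t/\sqrt T$ is the benchmark's estimation error. By the martingale functional central limit theorem (FCLT), the process $\vartheta_{\lfloor\tau T\rfloor}$ is tight on $[\pi,1]$ with a continuous limit. Thus $\sum_t(\hat u_{1,t+1}-u_{t+1})^2=O_p(1)$ and $\max_t|\hat u_{1,t+1}-u_{t+1}|\to_p0$.

Lenglart's inequality, Cauchy–Schwarz and the fourth-moment bound on $d_t^\circ$ now give
$$\sum_td_t\hat u_{1,t+1}=\sum_td_t^\circ\hat u_{1,t+1}+o_p(1),\qquad\sum_td_t^2\hat u_{1,t+1}^2=\sum_t(d_t^\circ)^2+o_p(1),\qquad\sum_td_t^4\to_p0.$$
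Also $\hat\sigma_u^2\to_p1$, and the centring by $\bar L$ is negligible. Since $V>0$ almost surely, it is enough to prove
$$\Big(\sum_td_t^\circ\hat u_{1,t+1},\ \sum_t(d_t^\circ)^2\Big)\to_d(M,V).\tag{12}$$

**Step 2: freezing the detectable components.** Take a grid $\pi=\kappa_0<\dots<\kappa_n=1$ that contains every $\tau_j\in(\pi,1)$, and let $t_l=\lfloor\kappa_lT\rfloor$. For $\tau_j\le\kappa_{l-1}$ put
$$S_{j,l}(\tau)=\sum_{s<\lfloor\tau T\rfloor}p_{j,t_l}(s)\varepsilon_{s+1}.$$
For $t_{l-1}\le t<t_l$ put
$$d_t^*=\sum_{j:\,\tau_j\ge\kappa_l}g_{j,t}\zeta_{j,t},\qquad\bar d_t=d_t^*+\sum_{j:\,\tau_j\le\kappa_{l-1}}p_{j,t_l}(t)S_{j,l}(t/T).$$
Apply (9) and (11) to the first $t$ entries of $p_{j,t}-p_{j,t_l}$. This gives
$$\mathbb E(d_t^\circ-\bar d_t)^2\le CT^{-1}\sum_{j:\,\tau_j\le\kappa_{l-1}}\big(\mathbb E|p_{j,t}-p_{j,t_l}|^4\big)^{1/2}.$$
By Theorem 1 and dominated convergence,
$$\limsup_T\mathbb E\sum_t(d_t^\circ-\bar d_t)^2\le C\sum_l\sum_{j:\,\tau_j\le\kappa_{l-1}}\int_{\kappa_{l-1}}^{\kappa_l}(1-\rho_j(\tau,\kappa_l))\,d\tau.$$
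The right side vanishes with the mesh of the grid. As in Step 1, we may therefore replace $d_t^\circ$ by $\bar d_t$ in (12), let $T\to\infty$, and then refine the grid.

**Step 3: the undetectable components.** Let $\mu_t$ be a coordinate of $w_t$, a coordinate of $f_t$, or $\sqrt T\,p_{i,t_l}(t)$ for fixed $i,l$. We claim that, for $x\in[\pi,1]$,
$$\sum_{t_0\le t<xT}(d_t^*)^2\to_p\sum_j\int_\pi^x1\{\tau<\tau_j\}\frac{d\tau}\tau,\qquad T^{-1/2}\sum_{t_0\le t<xT}d_t^*\mu_t\to_p0.\tag{13}$$

Fix $\tau$ off the grid. Let $t=\lfloor\tau T\rfloor$ and $J=\{j:\tau_j>\tau\}$. Let $e_1$ be the $t$-th coordinate vector, and let $e_2=t^{-1/2}(\varepsilon_2,\dots,\varepsilon_t,0)'$. These vectors are $\mathcal D$-measurable and asymptotically orthonormal. Their projections on the columns of $F_t$ are $O_p(T^{-1/2})$.

Let $a$ range over the $p_{j,t}$ with $j\in J$, and over the truncations of the $p_{i,m}$ for finitely many $m=\lfloor\kappa T\rfloor$ with $\kappa>\tau$. A fixed corner of a Haar matrix, multiplied by the square root of the dimension, is asymptotically standard Gaussian. So, given $\mathcal I_t$, the families $(\sqrt t\,e_1'a^\perp)_a$ and $(\sqrt t\,e_2'a^\perp)_a$ are asymptotically independent centred Gaussian vectors. The covariance matrix of each is the Gram matrix of the $a^\perp$.

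By Theorem 1, the $p_{j,t}$ with $j\in J$ are asymptotically orthogonal to the columns of $F_t$ and to all the later vectors. Hence $(\sqrt t\,g_{j,t},\zeta_{j,t})_{j\in J}$ is asymptotically standard Gaussian. It is asymptotically independent of the collection formed by $\mathcal I_t$, the $p_{i,m}(t)$ and the $\zeta_{i,m}$. Note that $g_m$ and $\mu_m$ are $\mathcal I_t$-measurable.

Two conclusions follow for almost every pair $\tau<\kappa$.

- The variables $T(d_t^*)^2$ and $T(d_m^*)^2$ converge jointly to independent limits, and the first limit has mean $|J|/\tau$.
- The joint law of $\sqrt Td_t^*\mu_t$ and $\sqrt Td_m^*\mu_m$ is asymptotically unchanged when the sign of the first is reversed.

Truncate these variables at $\pm K$. Dominated convergence over $(\tau,\kappa)$ shows that the averages of the truncated variables converge in $L^2$ to the integrals of their limiting means. By (9) and (11), the untruncated variables are bounded in $L^2$. Letting $K\to\infty$ proves (13).

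**Step 4: the limit.** Let $\mathbb W_j$ be independent Brownian sheets on $[0,1]^2$, with means $\mathbb E\mathbb W_j(\tau,x)=c_j\tau x$. For $\kappa>\tau_j$ put
$$S_j^\kappa(\tau)=\mathbb W_j\big(\tau\wedge\kappa,\,a_j(\kappa)^2\big)\big/\sqrt{\kappa-\tau_j}.$$
For $\tau\le\kappa\le\tilde\kappa$, this process has mean $c_j(\tau/\kappa)\sqrt{\kappa-\tau_j}$. Its covariation with $S_j^{\tilde\kappa}$ is $(\tau/\kappa)\rho_j(\kappa,\tilde\kappa)$.

By (10) and Theorem 1, these are the limits of the drifts and predictable covariations of the $S_{j,l}$, and the covariations across different $j$ vanish. The drifts converge uniformly, by Cauchy–Schwarz and A.2. By (13), the martingale $\sum_td_t^*u_{t+1}$ has a deterministic limiting variation, with total $\ell$, and its covariation with every $S_{j,l}$ vanishes. Lyapunov's condition holds by (9) and (11). The martingale FCLT therefore gives, jointly,
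$$S_{j,l}\Rightarrow S_j^{\kappa_l},\qquad\sum_td_t^*u_{t+1}\to_d\sqrt\ell\,\mathcal N,$$
with $\mathcal N$ independent of the sheets.

We use one elementary fact, which follows by approximating with step functions. Suppose that $\sum_t|A_t|=O_p(1)$, that the partial sums of $A_t$ converge pointwise in probability to an absolutely continuous function $A$, and that the process $U_T$ is tight with continuous limits. Then $\sum_tA_tU_T(t/T)=\int U_T\,dA+o_p(1)$.

The partial sums of $p_{j,t_l}(t)w_t/\sqrt T$ vanish by A.2 and (9). With (13), the fact shows that $\sum_t\bar d_tw_t'\vartheta_t/\sqrt T\to_p0$. With (10) and (13), it gives the limit of $\sum_t\bar d_t^2$. For the frozen part of $\sum_t\bar d_t\varepsilon_{t+1}$, use the identity $2S\,\Delta S=\Delta(S^2)-(\Delta S)^2$. Altogether,
$$\Big(\sum_t\bar d_t\hat u_{1,t+1},\sum_t\bar d_t^2\Big)\to_d(\sqrt\ell\,\mathcal N,\ \ell)+\sum_l\sum_{j:\,\tau_j\le\kappa_{l-1}}\Big(\int_{\kappa_{l-1}}^{\kappa_l}S_j^{\kappa_l}\,dS_j^{\kappa_l},\ \int_{\kappa_{l-1}}^{\kappa_l}\frac{(S_j^{\kappa_l})^2}{\kappa_l}\,d\tau\Big).$$

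The map $\kappa\mapsto1_{[0,a_j(\kappa)^2]}/\sqrt{\kappa-\tau_j}$ into $L^2[0,1]$ is bounded and continuous on $(\pi\vee\tau_j,1]$. By the Itô isometry, the right side converges in $L^2$ as the mesh vanishes. Its limit is $(M,V)$, built from
$$Y_j(\tau)=\mathbb W_j(\tau,a_j(\tau)^2),\qquad dB_j(\tau)=\mathbb W_j(d\tau,a_j(\tau)^2)/a_j(\tau).$$
The rectangle $[0,\tau]\times[0,a_j(\tau)^2]$ grows with $\tau$ and has area $\tau-\tau_j$. So $(Y_j,B_j)$ is Gaussian with independent increments. It has unit variance rates, covariance rate $a_j$, and drifts $c_j$ and $c_ja_j$. This is the law specified in Section 2.3, and (12) follows. ∎

## S.4 Theoretical Results III: Inference

Throughout this section $c_j=0$.

### S.4.1 Proof of Theorem 3

The proof combines Stein's method with Girsanov's theorem and the reflection principle.

Fix $\eta>0$. Start the integrals defining $M$ and $V$ at $(\pi\vee\tau_j)+\eta$, and replace $\ell$ by $\ell+\eta$. It suffices to treat this modified pair and then let $\eta\to0$. For the modified pair all coefficients are bounded and $V\ge\eta$.

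Write $\mathcal A=\partial_v+\frac12\partial_m^2$. We first show that, for smooth $f(m,v)$ whose derivatives up to order two grow at most polynomially,
$$\mathbb E\big[Mf(M,V)-V\partial_mf(M,V)\big]=2\sum_j\iint_{\tau<\kappa}\rho_j(\tau,\kappa)\,\mathbb E\Big[Z_j(\tau)Z_j(\kappa)\,\mathcal Af\Big(M+\log\frac\kappa\tau,V\Big)\Big]\frac{d\tau\,d\kappa}{\tau\kappa}.\tag{14}$$
The $j$-th double integral runs over the range of integration of the $j$-th component.

Both $M$ and $V$ are Gaussian polynomials of degree at most two, so they have exponential moments near zero. For small $\theta$, Novikov's condition shows that $\exp(\theta M-\theta^2V/2)$ is a probability density. Under it, $dB_j$ gains the drift $\theta Z_j\tau^{-1/2}d\tau$, and $dY_j$ gains $a_j$ times that drift. By Girsanov's theorem, $Z_j$ then has the law of the solution of
$$dZ_j^\theta=\Big(\frac\theta\tau-\frac1{2(\tau-\tau_j)}\Big)Z_j^\theta\,d\tau+\frac{dY_j}{\sqrt{\tau-\tau_j}},$$
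with an initial value that does not depend on $\theta$. Differentiating this linear equation gives
$$\partial_\theta Z_j^\theta(\kappa)=\int_{\tau<\kappa}\rho_j(\tau,\kappa)(\kappa/\tau)^\theta Z_j^\theta(\tau)\frac{d\tau}\tau.$$

Let $V^\theta$ be $V$ computed from the $Z_j^\theta$. For $\mu>0$ and $f=\exp(\theta m-(\mu+\theta^2/2)v)$, we have $\mathbb Ef(M,V)=\mathbb Ee^{-\mu V^\theta}$. Differentiate in $\theta$ and undo the change of measure:
$$\mathbb E[(M-\theta V)f(M,V)]=-2\mu\sum_j\iint_{\tau<\kappa}\rho_j(\tau,\kappa)(\kappa/\tau)^\theta\,\mathbb E[Z_j(\tau)Z_j(\kappa)f(M,V)]\frac{d\tau\,d\kappa}{\tau\kappa}.$$
Since $\mathcal Af=-\mu f$, this is (14) for $f=e^{\theta m-\lambda v}$, on an open set of real $(\theta,\lambda)$ near the origin. Both sides are analytic in complex $(\theta,\lambda)$ with small real parts. So (14) holds for Fourier characters, hence for Schwartz functions, and then for the stated class by cut-off.

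Next, for every bounded measurable $\Psi\ge0$ and $\tau<\kappa$,
$$\mathbb E[Z_j(\tau)Z_j(\kappa)\Psi(M,V)]\ge0.\tag{15}$$
To see this, reverse the increments of $Y_j$ and $\widetilde W_j$ after the first zero of $Y_j$ following $\tau$. This preserves the joint law. It leaves $M$ and $V$ unchanged, because $Z_j$ and $dB_j$ change sign together. If the zero comes before $\kappa$, it reverses the sign of $Z_j(\tau)Z_j(\kappa)$, so those paths contribute nothing. On all other paths $Z_j(\tau)Z_j(\kappa)\ge0$.

Finally, let $g$ be smooth and nondecreasing, with compactly supported derivative. In the rest of this proof, primes denote derivatives. Let $\phi$ be the bounded solution of Stein's equation $\phi'(x)-x\phi(x)=g(x)-\mathbb Eg(\mathcal N)$. Its first two derivatives are bounded. Take $f(m,v)=v^{-1/2}\phi(m/\sqrt v)$, cut off smoothly for $v<\eta/2$. With $x=m/\sqrt v$ and $v\ge\eta$,
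$$mf-v\,\partial_mf=\mathbb Eg(\mathcal N)-g(x),\qquad\mathcal Af=\tfrac12v^{-3/2}(\phi''-x\phi'-\phi)=\tfrac12v^{-3/2}g'(x)\ge0.$$
By (14) and (15), $\mathbb Eg(M/\sqrt V)\le\mathbb Eg(\mathcal N)$. Letting $\eta\to0$ and approximating indicator functions gives the tail bound.

The remaining claims follow from Theorem 2, the portmanteau theorem and the inequality $M-V/2\le M$. ∎

### S.4.2 Proof of Corollary 1

Let
$$\mathcal J=2\sum_j\iint_{\pi<\tau<\kappa<1}\rho_j(\tau,\kappa)^2\frac{d\tau\,d\kappa}{\tau\kappa}.$$
We have $\operatorname{Var}M=\mathbb EV=k\log(1/\pi)$. Since $\rho_j$ is the correlation function of $Z_j$, we also have $\operatorname{Var}V=2\mathcal J$. Taking $f=v$ in (14) and letting $\eta\to0$ gives $\mathbb E(MV)=\mathcal J$. Hence
$$\operatorname{Var}(2M-V)=4k\log(1/\pi)-2\mathcal J.$$
Now $\rho_j^2=\tau/\kappa$ if $\tau_j=0$, and $\rho_j^2<\tau/\kappa$ otherwise. The variance therefore equals the Clark–McCracken value $4k(1-\pi)$ when all $\tau_j$ vanish, and is strictly larger in every other case. Sufficiency was noted after Theorem 2. ∎

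### S.4.3 Proof of Proposition 1

For $z>\hat\lambda_{j+1}$, let $\Theta_n(z)=\sum_{i>j}(z-\hat\lambda_i)^{-n}$ and $A(z)=\Theta_1(z)^2/(T\Theta_2(z))$. Then $\hat\tau_j=1-A(\hat\lambda_j)$. The function $A$ is nondecreasing, because $1/\Theta_1$ is concave with derivative $1/(TA)$.

For $q\le j$, $z>\lambda_1(G_T)$ and $R=(z-G_T)^{-1}$, interlacing gives
$$\operatorname{tr}R^n-j\|R\|^n\le\Theta_n(z)\le\operatorname{tr}R^n.$$

If $\tau_j<1$, take $q=j$. Then (6) and Lemma 2 give $A(\hat\lambda_j)\to_p1-\tau_j$.

If $\tau_j=1$, take $q=\#\{i\le k:\tau_i<1\}$ and $z=\psi_T(s(1-\eta))$. With probability tending to one, $\hat\lambda_j\le\lambda_1(G_T)<z$. Hence $A(\hat\lambda_j)\le A(z)=\eta+o_p(1)$, and $\eta$ is arbitrary.

The Brownian sheet representation in Section S.3 shows that the law of $(M,V)$ is continuous in $(\tau_1,\dots,\tau_k)$. We check that the four limits have no atoms.

If $\ell>0$, this is clear from the independent Gaussian summand. If $\ell=0$, then $M$ and $2M-V$ have degree exactly two. So $M^2-x^2V$ and $(M-V/2)^2-x^2V$ have degree four for every $x$. A non-constant element of a finite sum of Wiener chaoses has a density (Shigekawa, 1980), so again there are no atoms.

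By Pólya's theorem, the estimated null distribution functions converge uniformly in probability. Together with Theorem 2, this gives exact asymptotic size. ∎
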